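\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\La}{(-\Delta)^{\alpha/2}}

\title{\Large\textbf{A short proof of blowup\\ in a diffusive aggregation model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Biler, Karch and Lauren\c cot proved finite time blowup for aggregation equations
with a pointed kernel and either no diffusion or a fractional diffusion of order less
than one. We derive their theorems from one elementary pointwise inequality, which
also shows that neither large mass nor symmetry is needed.
\end{abstract}

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{gather}
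\partial_tu+\nu\La u+\nabla\cdot(u\,\nabla K\ast u)=0,\label{eq}\\
u(x,0)=u_0(x),\label{ini}
\end{gather}
for the density $u\ge0$ of particles in $\R^d$, $d\ge1$, which interact through a
radial kernel $K$ such as ${\rm e}^{-|x|}$ or $-|x|$. Here $\nu\ge0$, $0<\alpha<1$, and
\begin{equation}
\La\varphi(x)=c_{d,\alpha}\int\frac{\varphi(x)-\varphi(x+z)}{|z|^{d+\alpha}}\dd z,
\label{frac}
\end{equation}
where $c_{d,\alpha}>0$ is chosen so that the symbol of this operator is $|\xi|^\alpha$.

For $\nu=0$, blowup was obtained by an energy argument in \cite{BL} and, for compactly
supported data without symmetry, by following characteristics in \cite{BCL}. Li and
Rodrigo \cite{LR1,LR2} showed that it persists for $\nu>0$; their second paper includes
nonsymmetric data for $K(x)={\rm e}^{-|x|}$.

Biler, Karch and Lauren\c cot \cite{BKL} treated even solutions and two general classes
of kernels, one of which allows a growing and partly repulsive force. They showed that
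the moment of $u$ with the weight $((1+|x|)^\gamma-1)/\gamma$ would become negative in
finite time. This weight is nowhere linear in $|x|$, so the drift splits into a main
term and an error term. Each term is estimated separately for each class of kernels,
with the help of three auxiliary inequalities for the weight, and up to three
parameters are then tuned.

Other weights have been used since. For the one-dimensional fractional Keller--Segel
model, Bournaveas and Calvez \cite{BC} rescaled a subadditive weight equal to $|x|$
near the origin and to a small power of $|x|$ at infinity. Lafleche and Salem
\cite{LS} proved blowup of even solutions for homogeneous kernels by a moment method.
For classical diffusion, radial solutions and bounded $\nabla K$, where there is no
blowup, concentration was studied in \cite{BBKL} by means of a truncated first moment;
see also \cite{KKL}.

\medskip

Our purpose is to give a shorter proof of Theorems 2.1 and 2.2 of \cite{BKL}. All the
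estimates of the drift in that paper are replaced by one pointwise inequality,
Lemma~\ref{le:point}. It serves for both classes of kernels, with or without diffusion,
and it leads to a single blowup criterion. The method remains the virial one, and its
ingredients have precedents. Symmetrization, identity \eqref{angle} and the use of
evenness come from \cite{BKL}. Our weight is a nonsmooth version of the one in
\cite{BC}. Pairs of points near the origin are separated from all other pairs as in
\cite[Section~3]{BBKL}, whose integral estimate is the closest precursor of
Lemma~\ref{le:point}. What we add is the observation that, for those other pairs, the
interaction is either nonpositive or bounded by a multiple of the weight itself, even
when the force is unbounded or repulsive. No result from these papers is used in the
proofs.

\medskip
\noindent{\bf Notation.}
Integrals without limits are taken over $\R^d$ in each variable. We write
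$\hat x=x/|x|$ and $u(t)=u(\cdot,t)$. Relations involving derivatives of Lipschitz
functions hold almost everywhere, and suprema of such derivatives are essential
suprema. Terms with the factor $\nu$ are omitted when $\nu=0$.

\section{Main results}

Let $K(x)=k(|x|)$ with $k$ locally Lipschitz continuous, and put
$\kappa_R=-\sup_{(0,R)}k'$. The two classes of kernels in \cite{BKL} are as follows.
\begin{description}
\item[(H1)] $-K_0\le k'\le0$ for some $K_0>0$, and $\kappa_R>0$ for every $R>0$.
In this case we set $\delta=0$.
\item[(H2)] $k'=-k_1'+k_2'$ and, for some $K_0,K_1>0$, $K_2\ge0$ and $\delta\in[0,1)$,
\[
|k'(r)|\le K_0(1+r^\delta),\qquad k_1'(r)\ge K_1,\qquad k_2'(r)\le K_2r^\delta
\qquad(r>0).
\]
\end{description}
If $\delta=0$ in (H2), we also require $K_2<K_1$. This condition is not stated in
\cite{BKL}, but the theorems are false without it: the choice $k_1'=k_2'=1$ would be
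allowed, and then \eqref{eq} is linear and has global solutions for all data.

We use only two consequences of these hypotheses:
\begin{equation}
|k'(r)|\le K_0(1+r^\delta)\ \text{ for }r>0,
\qquad \kappa_R>0\ \text{ for some }R>0.
\label{ker}
\end{equation}
Under (H2) the second one follows from $k'(r)\le-K_1+K_2r^\delta$. Under (H1), and under
(H2) with $K_2=0$, we have moreover $\kappa_R>0$ for \emph{every} $R$, and hence $k'\le0$.

The initial condition is always nonnegative, with
\[
0<M:=\int u_0\dd x<\infty,\qquad M_1:=\int|x|\,u_0\dd x<\infty .
\]
A \emph{solution} on $[0,T)$, $0<T\le\infty$, is a nonnegative function
$u\in C\big([0,T);L^1((1+|x|^\delta)\dd x)\big)$ such that
\begin{equation}
\int\varphi\,u(t)\dd x-\int\varphi\,u_0\dd x
=\int_0^t\!\!\int\Big(\nabla\varphi\cdot(\nabla K\ast u)-\nu\La\varphi\Big)u\dd x\dd\tau
\label{weak}
\end{equation}
for all $t\in[0,T)$ and $\varphi\in C_c^\infty(\R^d)$. The moment of order $\delta$
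gives a meaning to the drift: by \eqref{ker},
$|\nabla K(x-y)|\le K_0(1+|x|^\delta)(1+|y|^\delta)$, so that
$u\,\nabla K\ast u\in C([0,T);L^1)$. No class of solutions is fixed in \cite{BKL}, but
the computation there requires a moment of order $\gamma>\delta$.

By routine approximation, \eqref{weak} extends to every Lipschitz function
$\varphi\ge0$ for which, if $\nu>0$,
\begin{equation}
\int\sup_x|\varphi(x+z)-\varphi(x)|\,\frac{\dd z}{|z|^{d+\alpha}}<\infty.
\label{adm}
\end{equation}
Indeed, if $\varphi$ is bounded, mollify it at scale $1/n$ and cut it off at scale $n$.
The resulting functions, their gradients and their fractional Laplacians converge
boundedly almost everywhere, so dominated convergence applies. In general, use
$\min\{\varphi,n\}$, with monotone convergence on the left of \eqref{weak} and
dominated convergence on the right. Thus $\int\varphi\,u(t)\dd x$ is finite and of class
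$C^1$ in $t$. The choice $\varphi=1$ gives $\int u(t)\dd x=M$.

As in \cite{BKL}, the theorems concern solutions that are even in $x$; evenness is
inherited from $u_0$ whenever the solution is unique.

\begin{thm}\label{th:inviscid}
Let $\nu=0$, and let $u$ be an even solution on $[0,T)$.
\begin{description}
\item[(a)] Under {\rm(H1)}, or under {\rm(H2)} with $K_2=0$, we have $T<\infty$.
\item[(b)] Under {\rm(H2)}, there is $c>0$, depending only on the kernel, such that
$T<\infty$ whenever $M_1<cM$.
\end{description}
\end{thm}

\begin{thm}\label{th:dissipative}
Let $\nu>0$ and $0<\alpha<1$, assume {\rm(H1)} or {\rm(H2)}, and let $u$ be an even
solution on $[0,T)$. There is $c>0$, depending only on $d$, $\alpha$, $\delta$ and the
kernel, such that $T<\infty$ whenever
\begin{equation}
M_1<c\,M\min\big\{1,(M/\nu)^{1/(1-\alpha)}\big\}.\label{small}
\end{equation}
\end{thm}

Condition \eqref{small} holds if $M\ge\nu$ and $M_1<c\nu$, which gives the statement of
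\cite{BKL} for large $M$ and small $M_1$. It can also be met for any prescribed $M>0$;
the exponent in it is the one found in \cite{BC} for the one-dimensional
Keller--Segel model.

The virial argument for Theorem~\ref{th:dissipative}, here as in \cite{BKL}, requires
$\delta<\alpha$. For $\delta\ge\alpha$ the theorem holds for a different reason: we show
that the diffusion destroys the moment of order $\delta$ at once, so that no solution in
the above sense exists on any time interval. One may of course work with any exponent
$\delta\in[0,1)$ for which \eqref{ker} holds.

\section{Virial inequalities}\label{sec:vi}

In this section, either $\nu=0$ and $\gamma:=1$, or $\nu>0$ and $\gamma:=\delta<\alpha$.
Fix $R$ with $a:=\kappa_R>0$ and $\rho\in(0,R/2]$, and define
\[
W(x)=\min\big\{|x|,\ \rho^{1-\gamma}|x|^\gamma\big\}.
\]
Thus $W(x)=|x|$ for $|x|\le\rho$, and for all $x$ if $\nu=0$.

\begin{lem}\label{le:weight}
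We have $|W(x+z)-W(x)|\le W(z)\le|z|$. If $\nu>0$, then $W$ satisfies \eqref{adm} and
$|\La W|\le L\rho^{1-\alpha}$, where $L=L(d,\alpha,\delta)>0$.
\end{lem}

\begin{proof}
As a function of $|x|$, the weight is nondecreasing, concave and zero at the origin.
It is therefore subadditive, which gives the first claim. The rest follows from
\eqref{frac} and
\[
\int\frac{W(z)}{|z|^{d+\alpha}}\dd z
=|\mathbb S^{d-1}|\Big(\frac1{1-\alpha}+\frac1{\alpha-\delta}\Big)\rho^{1-\alpha}.
\qedhere
\]
\end{proof}

The drift enters through the function
\[
Q(x,y)=\big(\nabla W(x)-\nabla W(y)\big)\cdot\nabla K(x-y).
\]

\begin{lem}\label{le:point}
Let $b=2K_0(1+R^\delta)$. For almost all $(x,y)$,
\begin{equation}
Q(x,y)\le-a\,(1-\hat x\cdot\hat y)+\frac{2a+b}{\rho}\,\big(W(x)+W(y)\big).
\label{point}
\end{equation}
If $\nu=0$ and $k'\le0$, this holds with $b=0$.
\end{lem}

\begin{proof}
Expanding the scalar product and using the triangle inequality, we find
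\begin{equation}
(\hat x-\hat y)\cdot\frac{x-y}{|x-y|}
=\frac{|x|+|y|}{|x-y|}\,(1-\hat x\cdot\hat y)\ge1-\hat x\cdot\hat y\ge0.
\label{angle}
\end{equation}
Put $s=\max\{|x|,|y|\}/\rho$, so that $|x-y|\le Rs$.

If $s<1$, then $\nabla W(x)=\hat x$, $\nabla W(y)=\hat y$ and $k'(|x-y|)\le-a$. Hence
$Q\le-a(1-\hat x\cdot\hat y)$ by \eqref{angle}.

If $s\ge1$, then $(W(x)+W(y))/\rho\ge s^\gamma\ge s^\delta\ge1$, so the right-hand side
of \eqref{point} is at least $bs^\delta$. On the other hand, $|\nabla W|\le1$ and
\eqref{ker} give $Q\le2K_0(1+R^\delta s^\delta)\le bs^\delta$. When $\nu=0$ and
$k'\le0$, we have $W=|\cdot|$, and \eqref{angle} gives $Q\le0$ instead.
\end{proof}

Integration of \eqref{point} yields the blowup criterion.

\begin{lem}\label{le:crit}
Let $b$ be as in Lemma~\ref{le:point}, and let $u$ be an even solution on $[0,T)$. Then
$T<\infty$ provided that
\begin{equation}
\nu L\rho^{1-\alpha}+\frac{2a+b}{\rho}\,M_1<\frac{aM}{2}.\label{crit}
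\end{equation}
\end{lem}

\begin{proof}
Let $I(t)=\int Wu(t)\dd x$. Since $\nabla K$ is odd, \eqref{weak} with $\varphi=W$ gives
\[
I'=-\nu\int u\,\La W\dd x+\frac12\iint Q(x,y)\,u(x,t)\,u(y,t)\dd x\dd y .
\]
Since $u$ is even, $\int\hat x\,u\dd x=0$, so the term $\hat x\cdot\hat y$ in
\eqref{point} contributes nothing. By Lemmas \ref{le:weight} and \ref{le:point},
\[
I'\le M\Big(\nu L\rho^{1-\alpha}+\frac{2a+b}{\rho}\,I-\frac{aM}{2}\Big).
\]
The right-hand side has the form $\beta(I-I_*)$ with constants $\beta>0$ and $I_*$, and
\eqref{crit} says that $M_1<I_*$. As $I(0)\le M_1$, we get
$0\le I(t)\le I_*-(I_*-M_1){\rm e}^{\beta t}$ on $[0,T)$, which forces $T<\infty$.
\end{proof}

\section{Finite time blowup}

\subsection{The inviscid case $\nu=0$}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{th:inviscid}]
Take $\rho=R/2$. In case (a), every $R>0$ is allowed and $b=0$, so \eqref{crit} reads
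$R>8M_1/M$ and holds for large $R$. In case (b), fix $R$ as in \eqref{ker}. Then
\eqref{crit} reads $M_1<cM$ with $c=aR/(8a+4b)$.
\end{proof}

\subsection{The dissipative case $\nu>0$}\label{sec:dis}

\begin{proof}[Proof of Theorem~\ref{th:dissipative}]
Suppose first that $\delta<\alpha$, which includes (H1). Fix $R$ as in \eqref{ker} and take
\[
\rho=\min\Big\{\frac R2,\ \Big(\frac{aM}{4\nu L}\Big)^{1/(1-\alpha)}\Big\}.
\]
The first term in \eqref{crit} is then at most $aM/4$. Thus \eqref{crit} holds if
$M_1<a\rho M/(8a+4b)$, and this follows from \eqref{small} for a suitable $c$.

Suppose now that $\delta\ge\alpha$, and let $0<t<T$. Take
$\varphi_\varepsilon(x)=\varepsilon^{-\alpha}(1-\cos\varepsilon x_1)$ in \eqref{weak}
and let $\varepsilon\to0$. We have $\varphi_\varepsilon\to0$ pointwise and
$0\le\varphi_\varepsilon\le2|x|^\alpha\le2(1+|x|^\delta)$, so the left-hand side tends to
$0$. We also have $|\nabla\varphi_\varepsilon|\le\varepsilon^{1-\alpha}$ and
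$\La\varphi_\varepsilon=-\cos\varepsilon x_1$, so the right-hand side tends to
$\nu Mt>0$. Hence there is no solution at all.
\end{proof}

\subsection{Solutions without symmetry}

The proofs of both theorems are complete. We add a further consequence of
Lemma~\ref{le:point}, obtained by averaging over the centre of the weight. A two-particle
moment and a symmetrization over triples of points were used for the Keller--Segel
equation in \cite{FT}.

\begin{prop}
With smaller constants $c$, Theorems \ref{th:inviscid} and \ref{th:dissipative} hold for
solutions that are not even.
\end{prop}

\begin{proof}
Symmetry was used only in Lemma~\ref{le:crit}, so it suffices to replace that lemma. In
the setting of Section~\ref{sec:vi}, let
\[
J(t)=\iint W(x-z)\,u(x,t)\,u(z,t)\dd x\dd z .
\]
By subadditivity, $0\le J\le2MI<\infty$ and $J(0)\le2MM_1$. Since $W$ is even,
$J(t+h)-J(t)=\int\varphi_h\,(u(t+h)-u(t))\dd x$ with $\varphi_h=W\ast(u(t+h)+u(t))$. By
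Lemma~\ref{le:weight}, $\varphi_h$ may be used in \eqref{weak}. As $h\to0$, its gradient
converges uniformly to $2\nabla W\ast u(t)$ and, if $\nu>0$, its fractional Laplacian
converges uniformly to $2(\La W)\ast u(t)$. Dividing by $h$, passing to the limit and
symmetrizing in $x$ and $y$, we obtain
\[
J'\le2\nu L\rho^{1-\alpha}M^2
+\iiint Q(x-z,y-z)\,u(x,t)\,u(y,t)\,u(z,t)\dd x\dd y\dd z .
\]
When \eqref{point} is applied at $(x-z,y-z)$, the scalar product in it becomes the
cosine of the angle at $z$ of the triangle $xyz$. If $e_1,e_2,e_3$ are the unit vectors
along the cyclically oriented sides, the three cosines of the triangle add up to
$\frac12(3-|e_1+e_2+e_3|^2)\le\frac32$. By symmetry in $x,y,z$, the triple integral of
each cosine is therefore at most $M^3/2$. Hence
\[
J'\le2M^2\Big(\nu L\rho^{1-\alpha}+\frac{2a+b}{\rho}\,\frac JM-\frac{aM}{4}\Big).
\]
As in Lemma~\ref{le:crit}, it follows that $T<\infty$ if \eqref{crit} holds with
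$(M/2,2M_1)$ in place of $(M,M_1)$. The choices made in Sections \ref{sec:inv} and
\ref{sec:dis} now apply with the same replacement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} A.~L. Bertozzi, J.~A. Carrillo, T. Laurent,
\emph{Blow-up in multidimensional aggregation equations with mildly singular
interaction kernels}, Nonlinearity {\bf 22} (2009), 683--710.

\bibitem{BL} A.~L. Bertozzi, T. Laurent,
\emph{Finite-time blow-up of solutions of an aggregation equation in $\R^n$},
Comm. Math. Phys. {\bf 274} (2007), 717--735.

\bibitem{BBKL} P. Biler, A. Boritchev, G. Karch, Ph. Lauren\c cot,
\emph{Concentration phenomena in a diffusive aggregation model},
J. Differential Equations {\bf 271} (2021), 1092--1108; arXiv:2001.06218.

\bibitem{BKL} P. Biler, G. Karch, Ph. Lauren\c cot,
\emph{Blowup of solutions to a diffusive aggregation model},
Nonlinearity {\bf 22} (2009), 1559--1568; arXiv:0903.2915.

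\bibitem{BC} N. Bournaveas, V. Calvez,
\emph{The one-dimensional Keller--Segel model with fractional diffusion of cells},
Nonlinearity {\bf 23} (2010), 923--935; arXiv:0906.4538.

\bibitem{FT} N. Fournier, Y. Tardy,
\emph{A simple proof of non-explosion for measure solutions of the Keller--Segel
equation}, Kinet. Relat. Models {\bf 16} (2023), 178--186.

\bibitem{KKL} G. Karch, K. Krawczyk, A. Lanar,
\emph{Concentration of mass of solutions to aggregation--diffusion equations},
arXiv:2607.03060 (2026).

\bibitem{LS} L. Lafleche, S. Salem,
\emph{Fractional Keller--Segel equation: global well-posedness and finite time blow-up},
Commun. Math. Sci. {\bf 17} (2019), 2055--2087; arXiv:1809.06155.

\bibitem{LR1} D. Li, J.~L. Rodrigo,
\emph{Finite-time singularities of an aggregation equation in $\R^n$ with fractional
dissipation}, Comm. Math. Phys. {\bf 287} (2009), 687--703.

\bibitem{LR2} D. Li, J.~L. Rodrigo,
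\emph{Refined blowup criteria and nonsymmetric blowup of an aggregation equation},
Adv. Math. {\bf 220} (2009), 1717--1738.

\end{thebibliography}

\end{document}
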